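\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\kk}{\mathrm{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Automorphisms of rank 2 cluster algebras]{Automorphisms of rank 2 cluster algebras via Laurent expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Blanc and Dolgachev describing all automorphisms of a cluster algebra of rank $2$. The proof uses no compactification and works over any field.
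\end{abstract}

\maketitle

\section{Introduction}

\subsection{The surfaces $X(a,b)$}
Fix integers $a,b\ge 1$ and a field $\kk$. Put $a_n=a$ for $n$ even and $a_n=b$ for $n$ odd. The \emph{cluster variables} are the elements $y_n$, $n\in\bbZ$, of $K=\kk(x,y)$ given by
\begin{equation}\label{rec}
y_2=x,\qquad y_3=y,\qquad y_{n-1}y_{n+1}=1+y_n^{a_n}.
\end{equation}
By induction, each \emph{cluster} $(y_n,y_{n+1})$ generates $K$, and so is algebraically independent. Let $A=A(a,b)$ be the $\kk$-algebra generated by the $y_n$, and let $X(a,b)=\Spec A$. As we recall in Lemma~\ref{Lem:Basis} and Remark~\ref{Rem:Z}, this is the surface
$$y_1y_3=1+y_2^a,\qquad y_2y_4=1+y_3^b$$
in $\mathbb{A}^4$, and $A=\calC(a,b)\otimes\kk$, where $\calC(a,b)$ is the cluster algebra of rank $2$ over $\bbZ$. We identify $\Aut(X(a,b))$ with the group of $\kk$-automorphisms of $A$.

\subsection{The automorphisms $\sigma_p$ and the group $\mu_{a,b}$}\label{SubsecAuto}
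Call a map $\gamma(n)=m\pm n$ of $\bbZ$, with $m\in \bbZ$, a \emph{renumbering}. Let $\Gamma$ be the group of renumberings such that $a_{\gamma(n)}=a_n$ for all $n$. Thus $m$ is arbitrary if $a=b$, and even if $a\ne b$. For $\gamma\in\Gamma$, the sequence $(y_{\gamma(n)})$ obeys the same recurrence as $(y_n)$, so $y_n\mapsto y_{\gamma(n)}$ defines an automorphism $\sigma_\gamma$ of $A$. The map $\gamma\mapsto\sigma_\gamma$ is a homomorphism. Following \cite{SZ,BD}, we write $\sigma_p$ for the automorphism $y_n\mapsto y_{2p-n}$. In particular we have $\sigma_2$, $\sigma_3$ and, if $a=b$,
$$\sigma_{5/2}\colon (y_1,y_2,y_3,y_4)\mapsto (y_4,y_3,y_2,y_1).$$

Next, let $\mu_{a,b}=\{(\mu,\nu)\in(\kk^*)^2\mid \mu^a=\nu^b=1\}$. By induction from \eqref{rec}, the substitution $(x,y)\mapsto(\mu x,\nu y)$ multiplies each $y_n$ by an $a_n$-th root of unity $\chi_n$, with $\chi_{n+1}=\chi_{n-1}^{-1}$. So $\mu_{a,b}$ is a subgroup of $\Aut(X(a,b))$, acting by
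$$(y_1,y_2,y_3,y_4)\mapsto(\nu^{-1}y_1,\mu y_2,\nu y_3,\mu^{-1}y_4).$$

\subsection{The results}
Let $D_{2n}$ be the dihedral group of order $2n$, and $D_\infty$ the infinite dihedral group. Since $X(a,b)\simeq X(b,a)$, the following list covers all cases.

\begin{theorem}\label{Thm}
Over any field $\kk$, the group $\Aut(X(a,b))$ is equal to
$$\begin{array}{lll}
\langle\sigma_2,\sigma_3\rangle&\simeq D_{10}&\text{if }(a,b)=(1,1),\\
\langle\sigma_2,\sigma_3\rangle\times\mu_{2,1}&\simeq D_6\times\mu_{2,1}&\text{if }(a,b)=(2,1),\\
\langle\sigma_2,\sigma_3\rangle\ltimes\mu_{3,1}&\simeq D_8\ltimes\mu_{3,1}&\text{if }(a,b)=(3,1),\\
(\langle\sigma_2,\sigma_3\rangle\ltimes\mu_{a,a})\rtimes\langle\sigma_{5/2}\rangle&\simeq (D_\infty\ltimes\mu_{a,a})\rtimes\bbZ/2\bbZ&\text{if }a=b\ge2,\\
\langle\sigma_2,\sigma_3\rangle\ltimes\mu_{a,b}&\simeq D_\infty\ltimes\mu_{a,b}&\text{if }a\ne b,\ ab\ge4.
\end{array}$$
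In the second case, the group is isomorphic to $D_{12}$ if $\operatorname{char}\kk\ne2$.
\end{theorem}

When $ab\ne0$ in $\kk$, this is Theorem~1 of Blanc and Dolgachev \cite{BD}. They complete $X(a,b)$ by a cycle of rational curves, study birational maps between such completions, and treat five cases separately. We know of no other proof. Completions are also the tool used for related surfaces in \cite{KV,CPS}.

Here we work only with Laurent polynomials, and show that an automorphism $\varphi$ sends some cluster to $(x,y)$, up to scalars. The main point is that $x$ divides one of the elements $\varphi(y_n)$ (Proposition~\ref{Prop:Key}). If not, we choose the cluster whose image has the smallest poles along $x=0$. A Jacobian computation (Corollary~\ref{Cor:Mono}) and an inequality on degrees (Lemma~\ref{Lem:Ineq}) then show that no nonzero element of $A$ has positive order in $x$, which is false for $x$ itself. Proposition~\ref{Prop:Rigid} deduces the generators of the group, with no distinction of cases. The value of $ab$ only enters in Section~\ref{SecGroup}, where we find the period of the sequence $(y_n)$.

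The proof is self-contained, but several of its ingredients are known. Lemma~\ref{Lem:Basis} comes from the theory of standard monomials of Berenstein, Fomin and Zelevinsky \cite{BFZ}; see also \cite{LLZ} for the divisibility condition. The first two assertions of Corollary~\ref{Cor:Irred} are due to Geiss, Leclerc and Schr\"oer \cite{GLS}. The bracket of Section~\ref{SecBracket} is that of Gekhtman, Shapiro and Vainshtein \cite{GSV}. Comparing leading terms by means of a Jacobian is a classical device, and Corollary~\ref{Cor:Mono} is an elementary form of the fact that automorphisms of an affine log Calabi--Yau variety preserve its log canonical valuations (see \cite{GHK,Liu}). The choice of a minimal cluster is a descent in the style of Markov. The periods, and the recurrence for denominators that gives them, are in \cite{FZ,SZ}. What we add is the combination of the Jacobian with Lemma~\ref{Lem:Ineq}, which replaces the birational geometry.

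\section{Laurent expansions in a cluster}

\begin{definition}
An \emph{exchange sequence of type $(a',b')$} in $A$ is the image $(z_n)_{n\in\bbZ}$ of the sequence of cluster variables of $A(a',b')$ under an isomorphism of $\kk$-algebras $A(a',b')\to A$.
\end{definition}

Each statement proved for $(y_n)$ thus applies to every exchange sequence, with $z_2,z_3,a',b'$ in place of $x,y,a,b$. A renumbered sequence $(z_{m\pm n})$ satisfies a recurrence of the form \eqref{rec} and generates $A$. It is therefore again an exchange sequence, of type $(a',b')$ if $m$ is even and $(b',a')$ if $m$ is odd. In particular, the renumbering $n\mapsto5-n$ shows that our statements remain true when $(x,a)$ and $(y,b)$ are interchanged.

Put $L=\kk[x^{\pm1},y^{\pm1}]$. For $0\ne f\in L$, let $\ord_xf$ and $\ord_yf$ be the least exponents of $x$ and $y$ in $f$. For $i\in\bbZ$, put $i^+=\max(i,0)$ and $i^-=\max(-i,0)$.

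\begin{lemma}\label{Lem:Basis}
We have $A=\kk[y_1,y_2,y_3,y_4]\subset L$, with defining relations $y_1y_3=1+y_2^a$ and $y_2y_4=1+y_3^b$. Moreover, the following hold for $0\ne f\in A$.
\begin{enumerate}
\item If $\ord_xf=-p<0$, the coefficient of $x^{-p}$ in $f$ is divisible by $(1+y^b)^p$ in $\kk[y^{\pm1}]$.
\item If $\ord_xf>0$, then $f\in xA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $y_1^by_2y_4=y_1^b+(y_1y_3)^b=y_1^b+(1+y_2^a)^b$, we have
$$y_0=\frac{1+y_1^b}{y_2}=y_1^by_4-\frac{(1+y_2^a)^b-1}{y_2}\in\kk[y_1,y_2,y_3,y_4].$$
By renumbering, each $y_n$ is a polynomial in the four terms following it, and also in the four terms preceding it. Hence $y_1,\dots,y_4$ generate $A$.

Applying either relation to a monomial in $y_1,\dots,y_4$ lowers its total degree in $y_1,y_4$. So the two relations reduce every polynomial to a linear combination of the monomials
$$m_{ij}=y_1^{j^-}y_2^{i^+}y_3^{j^+}y_4^{i^-}=x^iy^j(1+x^a)^{j^-}(1+y^b)^{i^-},\qquad (i,j)\in\bbZ^2.$$
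Let $f=\sum c_{ij}m_{ij}$ with the $c_{ij}$ not all zero, and let $r$ be the least index $i$ that occurs. Then
$$f=x^{r}(1+y^b)^{r^-}\sum_jc_{rj}y^j+(\text{terms of higher degree in }x).$$
So $f\ne0$, which shows that the $m_{ij}$ form a basis and that there are no other relations. It also shows that $\ord_xf=r$, and gives (1). If $r>0$, each $m_{ij}$ that occurs is a multiple of $y_2=x$, which gives (2).
\end{proof}

\begin{remark}\label{Rem:Z}
The reductions above have integer coefficients. Hence the $m_{ij}$ form a $\bbZ$-basis of the ring $\calC(a,b)\subset\bbQ(x,y)$ generated by the cluster variables, and $A=\calC(a,b)\otimes\kk$.
\end{remark}

\begin{corollary}\label{Cor:Irred}
The units of $A$ are constant, and every term $z$ of an exchange sequence is irreducible in $A$. If $\ord_xz>0$, then $z\in\kk^*x$.
\end{corollary}
\begin{proof}
By Lemma~\ref{Lem:Basis}(1), a monomial $x^iy^j$ lies in $A$ only if $i,j\ge0$. Any divisor in $A$ of $1$ or of $x$ is a unit of $L$, hence a scalar multiple of such a monomial. So $A^*=\kk^*$ and $x$ is irreducible. By renumbering, the same holds for $z$. The last assertion now follows from Lemma~\ref{Lem:Basis}(2).
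\end{proof}

\begin{lemma}\label{Lem:Ineq}
Let $\alpha,\beta\ge0$. For $0\ne f\in L$, let $\delta(f)$ be the maximum of $i\alpha+j\beta$ over the monomials $x^iy^j$ of $f$. If $\delta(y_1)\ge\delta(y_3)$ and $\delta(y_4)\ge\delta(y_2)$, then $\delta(f)\ge0$ for all nonzero $f\in A$.
\end{lemma}
\begin{proof}
Put $p=(\ord_xf)^-$ and $q=(\ord_yf)^-$. Then $f$ contains a monomial $x^iy^j$ with $i\ge-p$ and $j\ge bp-q$. Indeed, if $p=0$, any monomial of $f$ will do. If $p>0$, the coefficient of $x^{-p}$ is a nonzero multiple of $(1+y^b)^p$. Its lowest exponent is at least $-q$, so its highest is at least $bp-q$.

As $\delta(y_4)=b\beta-\alpha$ and $\delta(y_3)=\beta$, we obtain the first of the inequalities
$$\delta(f)\ge p\,\delta(y_4)-q\,\delta(y_3),\qquad \delta(f)\ge q\,\delta(y_1)-p\,\delta(y_2).$$
The second follows by symmetry. Their sum is
\[2\delta(f)\ge p\bigl(\delta(y_4)-\delta(y_2)\bigr)+q\bigl(\delta(y_1)-\delta(y_3)\bigr)\ge0.\qedhere\]
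\end{proof}

\section{The Jacobian of an exchange sequence}\label{SecBracket}

For $f,g\in K$, put
$$\{f,g\}=xy\left(\frac{\partial f}{\partial x}\frac{\partial g}{\partial y}-\frac{\partial f}{\partial y}\frac{\partial g}{\partial x}\right).$$
This bracket is alternating and is a derivation in each argument. It maps $A\times A$ to $A$, because $\{y_n,y_{n+1}\}=y_ny_{n+1}$ for $n=1,2,3$, and
$$\{y_1,y_3\}=ax^a,\qquad\{y_2,y_4\}=by^b,\qquad\{y_1,y_4\}=ab\,x^{a-1}y^{b-1}-y_1y_4.$$

\begin{lemma}\label{Lem:Bracket}
If $(z_n)$ is an exchange sequence, then $\{z_2,z_3\}=hz_2z_3$ for some $h\in\kk^*$.
\end{lemma}
\begin{proof}
Let $(a',b')$ be the type of $(z_n)$. Since $z_{n-1}z_{n+1}$ is a polynomial in $z_n$, we have $\{z_n,z_{n-1}z_{n+1}\}=0$. Expanding this shows that
$$h=\frac{\{z_n,z_{n+1}\}}{z_nz_{n+1}}\in K$$
does not depend on $n$. In particular, $hz_nz_{n+1}\in A$ for all $n$.

Let us check that $h\in A$. The elements $f=hz_2z_3$ and $g=hz_3z_4$ of $A$ satisfy $z_4f=z_2g$. By the presentation in Lemma~\ref{Lem:Basis}, $A/z_2A$ is a polynomial ring in $z_4$ over $\kk[z_1,z_3]/(z_1z_3-1,1+z_3^{b'})$, so $z_4$ is not a zero divisor in it. Hence $f\in z_2A$, that is, $hz_3\in A$. By symmetry $hz_2\in A$. As $z_1z_3-z_2^{a'}=1$, we get $h\in A$.

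We have shown that
$$h=\frac{xy}{z_2z_3}\,\frac{\partial(z_2,z_3)}{\partial(x,y)}$$
lies in $A$. Interchanging the sequences $(y_n)$ and $(z_n)$ replaces this expression by its inverse, by the chain rule. So $h$ is a unit of $A$, and $h\in\kk^*$ by Corollary~\ref{Cor:Irred}.
\end{proof}

Order $\bbZ^2$ lexicographically. For $0\ne f\in L$, let $v(f)\in\bbZ^2$ be the least exponent occurring in $f$. This extends to a valuation $v\colon K^*\to\bbZ^2$, whose first coordinate is $\ord_x$.

\begin{corollary}\label{Cor:Mono}
If $(z_n)$ is an exchange sequence, the vectors $v(z_2)$ and $v(z_3)$ are linearly independent. Consequently, every nonzero Laurent polynomial $f=\sum c_{ij}z_2^iz_3^j$ satisfies
$$\ord_xf=\min\{i\ord_xz_2+j\ord_xz_3\mid c_{ij}\ne0\}.$$
\end{corollary}
\begin{proof}
Write $v(z_2)=(i,j)$ and $v(z_3)=(r,s)$. We have
$$\{x^iy^j,x^ry^s\}=(is-jr)\,x^{i+r}y^{j+s}.$$
On both sides of $\{z_2,z_3\}=hz_2z_3$, only the lowest terms of $z_2$ and $z_3$ contribute to the coefficient of $x^{i+r}y^{j+s}$. Hence $is-jr=h$ in $\kk$, and the integer $is-jr$ is not zero.

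Distinct monomials in $z_2,z_3$ therefore have distinct values under $v$, so $v(f)$ is the least value of a term of $f$. Taking first coordinates gives the formula.
\end{proof}

\section{Comparison of two exchange sequences}

\begin{proposition}\label{Prop:Key}
Every exchange sequence $(z_n)$ has a term in $\kk^*x$.
\end{proposition}
\begin{proof}
If not, the integers $d_n=-\ord_xz_n$ are all nonnegative, by Corollary~\ref{Cor:Irred}. Renumber the sequence so that $d_2+d_3$ is the least of the sums $d_n+d_{n+1}$. Then $d_1\ge d_3$ and $d_4\ge d_2$.

By Corollary~\ref{Cor:Mono}, the function $-\ord_x$ coincides on $\kk[z_2^{\pm1},z_3^{\pm1}]\supset A$ with the weighted degree for which $z_2,z_3$ have weights $d_2,d_3$. Lemma~\ref{Lem:Ineq}, applied to the sequence $(z_n)$, then gives $-\ord_xf\ge0$ for all nonzero $f\in A$. This is false for $f=x$.
\end{proof}

\begin{proposition}\label{Prop:Rigid}
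Every exchange sequence $(z_n)$ in $A(a,b)$ can be renumbered so that it has type $(a,b)$ and $(z_2,z_3)=(\mu x,\nu y)$, with $(\mu,\nu)\in\mu_{a,b}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{Prop:Key}, we may assume that $z_2=\mu x$ with $\mu\in\kk^*$. Then $z_1z_3\in\kk[x]$, so each of $z_1,z_3\in L$ involves a single power of $y$:
$$z_3=P(x)y^t,\qquad z_1=Q(x)y^{-t},\qquad P,Q\in\kk[x^{\pm1}].$$
Here $t\ne0$, since $z_2,z_3$ are algebraically independent. Renumbering by $n\mapsto4-n$ if necessary, we assume $t>0$. As $y\in A\subset\kk[z_2^{\pm1},z_3^{\pm1}]$, we can write
$$y=\sum_jF_j(x)P(x)^jy^{tj},\qquad F_j\in\kk[x^{\pm1}].$$
Comparing the coefficients of $y$ gives $t=1$ and $F_1P=1$. Thus $z_3=\nu x^sy$, with $\nu\in\kk^*$ and $s\in\bbZ$. We have $s\ge0$ because $z_3\in A$, and then $s=0$ because $z_3$ is irreducible.

Let $(a',b')$ be the type of the renumbered sequence. We have
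$$z_1=\frac{1+(\mu x)^{a'}}{\nu y},\qquad y_1=\frac{\nu(1+x^a)}{z_3}.$$
Apply Lemma~\ref{Lem:Basis}(1) to $z_1$ in the cluster $(x,y)$, and to $y_1$ in the cluster $(z_2,z_3)$. It shows that $1+x^a$ and $1+(\mu x)^{a'}$ divide each other in $\kk[x^{\pm1}]$. Both are polynomials with constant term $1$, so they are equal. Hence $a'=a$ and $\mu^a=1$. The same argument with $z_4$ and $y_4$ gives $b'=b$ and $\nu^b=1$.
\end{proof}

\section{Periods and the structure of the group}\label{SecGroup}

Put $N=5,6,8$ if $ab=1,2,3$ respectively, and $N=0$ if $ab\ge4$.

\begin{lemma}\label{Lem:Period}
Proportional cluster variables are equal, and $y_m=y_n$ if and only if $m-n\in N\bbZ$.
\end{lemma}
\begin{proof}
By Corollary~\ref{Cor:Mono}, $v(y_n)\ne0$ for all $n$. So if the lexicographically lowest term of $y_n$ has coefficient $1$, the same holds for $1+y_n^{a_n}$. By induction from \eqref{rec}, this coefficient is $1$ for every $y_n$, which proves the first assertion.

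For the second, it suffices by renumbering to show that the least $r>0$ with $y_{2+r}=y_2$ is $N$ if $ab\le3$, and does not exist if $ab\ge4$. Put $d_n=-\ord_xy_n$. Then $d_2=-1$, $d_3=0$, $d_4=1$, and
$$d_{n+1}=a_nd_n-d_{n-1}\qquad\text{whenever }d_n>0.$$
If $ab\ge4$, the numbers $e_n=\sqrt{a_n}\,d_n$ satisfy $e_{n+1}=\sqrt{ab}\,e_n-e_{n-1}\ge2e_n-e_{n-1}$ whenever $e_n>0$. They therefore increase from $e_3=0$ on, and $y_n\ne y_2$ for $n>2$.

If $ab=1,2,3$, the sequence $(d_3,\dots,d_{N+1})$ is respectively
$$(0,1,a,0),\qquad(0,1,a,1,0),\qquad(0,1,a,2,a,1,0).$$
So none of $y_3,\dots,y_{N+1}$ equals $y_2$. Since $d_N=1$ and $d_{N+1}=0$, the relation $y_Ny_{N+2}=1+y_{N+1}^{a_{N+1}}$ gives $\ord_xy_{N+2}>0$. By Corollary~\ref{Cor:Irred} and the first assertion, $y_{N+2}=y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
Let $G=\{\sigma_\gamma\mid\gamma\in\Gamma\}$, and let $\varphi$ be an automorphism of $A$. Apply Proposition~\ref{Prop:Rigid} to the exchange sequence $(\varphi(y_n))$. The renumbering $\gamma$ that it provides preserves the type $(a,b)$, so $\gamma\in\Gamma$, and $\varphi\sigma_\gamma\in\mu_{a,b}$. Hence $\Aut(A)=\mu_{a,b}\cdot G$.

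If $\tau\in\mu_{a,b}$ multiplies $y_n$ by $\chi_n$, as in Section~\ref{SubsecAuto}, then $\sigma_\gamma^{-1}\tau\sigma_\gamma$ multiplies $y_n$ by $\chi_{\gamma(n)}$, which is again an $a_n$-th root of unity. So $\mu_{a,b}$ is normal. By Lemma~\ref{Lem:Period}, $\mu_{a,b}\cap G$ is trivial, and $\sigma_\gamma$ is the identity exactly when $\gamma(n)-n\in N\bbZ$ for all $n$. As $2\notin N\bbZ$, this means that $\gamma$ is a translation by an element of $N\bbZ$. Therefore
$$\Aut(X(a,b))=G\ltimes\mu_{a,b},\qquad G\simeq\Gamma/N\bbZ.$$

It remains to read off the list. The renumberings $m\pm n$ with $m$ even form a group $\Gamma_0\simeq D_\infty$, with translation subgroup $2\bbZ$. It is generated by $4-n$ and $6-n$, so its image in $G$ is $\langle\sigma_2,\sigma_3\rangle$. We have $\Gamma=\Gamma_0$ if $a\ne b$, and $\Gamma=\Gamma_0\rtimes\langle 5-n\rangle$ if $a=b$.

If $ab\ge4$, then $G\simeq\Gamma$, which gives the last two cases. If $(a,b)=(2,1)$ or $(3,1)$, then $G\simeq\Gamma_0/N\bbZ$ is $D_6$ or $D_8$. The normal subgroup $\mu_{2,1}=\{\pm1\}$ has order at most $2$, so it is central, and $D_6\times\bbZ/2\bbZ\simeq D_{12}$. Finally, if $a=b=1$, then $\mu_{1,1}$ is trivial and $G\simeq\Gamma/5\bbZ\simeq D_{10}$. The group $\Gamma_0$ maps onto $G$ because $5$ is odd.
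\end{proof}

\begin{remark}
For $\kk=\bbQ$ we have $\mu_{a,b}\subset\{\pm1\}^2$, so all the automorphisms in Theorem~\ref{Thm} preserve $\calC(a,b)$. The theorem thus also gives the automorphism group of the ring $\calC(a,b)$.
\end{remark}

\section{Isomorphisms between the surfaces $X(a,b)$}

The classification in \cite[Section~7]{BD} follows as well, over any field.

\begin{proposition}
We have $X(a,b)\simeq X(a',b')$ over $\kk$ if and only if $\{a,b\}=\{a',b'\}$.
\end{proposition}
\begin{proof}
An isomorphism amounts to an exchange sequence of type $(a',b')$ in $A(a,b)$. The sequences $(y_n)$ and $(y_{5-n})$ have types $(a,b)$ and $(b,a)$, and by Proposition~\ref{Prop:Rigid} no other type occurs.
\end{proof}

\end{document}
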